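\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\theta\vartheta
\let\eps\varepsilon
\newcommand{\erre}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\nQt}[1]{\|#1\|_{L^2(Q_t)}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{\bf A short existence proof for a model of\\ solid-solid phase transitions\\ in shape memory alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
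A Ginzburg--Landau model for shape memory alloys couples a wave equation, a parabolic inclusion for an order parameter, and a quasilinear heat equation with a source in $L^1$. Bonetti, Colli, Fabrizio and Gilardi showed that it has a global weak solution with positive temperature in three dimensions. We give a short proof of their theorem, with the same assumptions and conclusions. A time delay and a truncation, governed by one parameter, split the system into a gradient flow and two linear equations. The constitutive functions and the data are not regularized, and the temperature is shown to be positive only after the limit has been taken.
\end{abstract}

\section{Introduction}

Shape memory alloys regain a previous shape upon heating because of a transition between two solid phases, austenite and martensite. We are concerned with the Ginzburg--Landau model of this transition derived in \cite{BFG,DFG}, in the form studied by Bonetti, Colli, Fabrizio and Gilardi \cite{BCFG}. An order parameter $\chi$ equals $0$ in the austenite and $\pm1$ in two variants of martensite. Together with the absolute temperature $\theta$, a scalar displacement $u$ and the stress vector $\bs$, it solves
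\begin{align}
&\bigl(c_0-\theta\alpha''(\theta)G(\chi)\bigr)\dt\theta-\theta\alpha'(\theta)G'(\chi)\dt\chi-\Delta\theta=R+|\dt\chi|^2,\label{I1}\\
&\dt^2u-\operatorname{div}\bs=B_\Omega,\qquad \bs=\kappa\nabla u-\gamma(\chi)\ee,\label{I2}\\
&\dt\chi-\Delta\chi+\theta_cF'(\chi)+\alpha(\theta)G'(\chi)-\gamma'(\chi)\,\bs\cdot\ee=0\label{I3}
\end{align}
in $\Omega\times(0,T)$, where $\Omega\subset\erre^3$. Here $\ee$ is a unit vector, $\alpha$ and $G$ are bounded, and $\gamma(s)=G(s)\operatorname{sign}s$. The potential $F$ may contain a constraint such as $|\chi|\le1$, in which case \eqref{I3} is an inclusion. One prescribes the initial values of $\theta$, $u$, $\dt u$, $\chi$ and the boundary conditions
\[
\partial_\nu\theta=0,\qquad \bs\cdot\nu=b_\Gamma,\qquad\partial_\nu\chi=0.
\]

The main theorem of \cite{BCFG} provides a global weak solution with $\theta>0$. There are three obstacles. The heat equation is quasilinear and its source is merely integrable. To pass to the limit in this source one needs strong convergence of $\dt\chi$, although the undamped equation \eqref{I2} gives no compactness for the stress in \eqref{I3}. Finally, $F'$ may be multivalued.

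The proof in \cite{BCFG} is the only one we know of. It regularizes $\alpha$, $G$, $F$ and the data, adds the term $-\eps\Delta\dt\chi$ to \eqref{I3}, and solves the new system by a time discretization that requires higher order estimates. Two limits are then taken in succession. Our proof has one limit, and it rests on three observations.

First, with the enthalpy $w$ in place of $\theta$, a time delay reduces the system to a gradient flow, a linear wave equation and a linear parabolic equation. Each is solvable by classical theory with the given data and the given $F$, so no fixed point theorem is needed.

Second, the stress depends on the past values of $\dt\chi$ through a bounded operator of Volterra type. The gradient flow, in turn, does not amplify a lack of strong convergence of its forcing term. Hence the lack of strong convergence of $\dt\chi$ obeys a homogeneous Gronwall inequality and vanishes. This replaces the energy identity for weak solutions of \eqref{I2} used in \cite{BCFG}.

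Third, the approximation need not preserve the sign of the temperature or the entropy balance. One elementary inequality for the linear parabolic equation is used twice. It first gives compactness of $w$. After the limit, it gives both positivity and the bounds for $\ln\theta$.

Several ingredients come from earlier work. From \cite{BCFG} we take the weak formulation in terms of $w$, the use of a reciprocal as a test function, and the idea of proving strong convergence of $\dt\chi$ by semicontinuity of the energy. Roub\'\i\v cek and Tomassetti \cite{RT} eliminate the temperature, as we do, through an enthalpy depending on the phase variable. They treat a hydrogen storage model with a viscous momentum balance by a semi-implicit time discretization; see also \cite{BCL} for a related model with the source $|\dt\chi|^2$. Approximation by a delay goes back to Tonelli \cite{Tonelli}, and it was applied to a phase field system in \cite{CGPS}. The gradient estimate for $L^1$ data is that of Boccardo and Gallou\"et \cite{BG}, which we derive with a test function of power type in the spirit of \cite{BDGO}. Applying the Gronwall lemma to a measure of noncompactness is a familiar device for differential equations in Banach spaces, a subject initiated in this form in \cite{Ambrosetti}.

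Section~\ref{S2} contains the assumptions, the theorem and the formulation of the approximating problem. That problem is solved in Section~\ref{S3}, and the theorem is proved in Section~\ref{S4}. No result of \cite{BCFG} is used.

\section{Assumptions and results}\label{S2}

Let $\Omega\subset\erre^3$ be bounded and open, with smooth boundary $\Gamma$, and let $T>0$. We write $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$ and
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W_0:=\{v\in H^2(\Omega):\ \partial_\nu v=0\text{ on }\Gamma\},
\]
with the usual identification $V\subset H\subset V^*$. Norms of scalar and vector functions have the same symbol, $q'$ is the exponent conjugate to $q$, and $r^\pm:=\max\{\pm r,0\}$.

The assumptions are those of \cite{BCFG}. The constants $c_0,\kappa,\theta_c$ are positive, $|\ee|=1$, and
\begin{align}
&\alpha\in C^2([0,\infty)),\quad\alpha\ge0,\quad\alpha(0)=0,\quad \sup_{r\ge1}\bigl(|\alpha(r)|+r|\alpha'(r)|+r|\alpha''(r)|\bigr)<\infty,\label{Halpha}\\
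&F=F_1+F_2,\quad F_1:\erre\to[0,+\infty]\text{ is convex, proper and lower semicontinuous},\\
&F_2\in C^2(\erre),\quad F_2''\text{ is bounded},\\
&G\in C^1(\erre),\quad G\ge0,\quad G(0)=0,\quad G,G'\text{ are bounded},\quad G'\text{ is Lipschitz},\\
&c_0-r\alpha''(r)G(s)\ge\lambda_0\quad\text{for some }\lambda_0\in(0,c_0)\text{ and all }r\ge0,\ s\in\erre.\label{Hpar}
\end{align}
We put $\beta:=\partial F_1$, $\pi:=F_2'$ and $\gamma(s):=G(s)\operatorname{sign}s$. Since $G(0)=G'(0)=0$, the function $\gamma$ is $C^1$ with bounded derivative. The data satisfy
\begin{align}
&R,B_\Omega\in L^2(Q),\quad R\ge0,\quad b_\Gamma\in H^1(0,T;L^2(\Gamma)),\\
&\theta_0,u_0'\in H,\quad u_0,\chi_0\in V,\quad\theta_0>0\text{ a.e.},\quad \ln\theta_0,\,F_1(\chi_0)\in L^1(\Omega).\label{Hdata}
\end{align}
The enthalpy is $w=\phi(\theta,\chi)$, and its initial value is $w_0:=\phi(\theta_0,\chi_0)$, where
\[
\phi(r,s):=c_0r+\eta(r)G(s),\qquad \eta(r):=\alpha(r)-r\alpha'(r).
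\]

\begin{definition}\label{Def}
A \emph{solution} is a sextuple $(w,\theta,u,\bs,\chi,\xi)$ such that, for some $q\in(1,3/2)$,
\begin{align}
&w,\theta\in L^q(0,T;W^{1,q}(\Omega)),\qquad\theta>0\text{ a.e. in }Q,\label{regw}\\
&\dt w\in L^1(0,T;W^{1,q'}(\Omega)^*),\label{regwt}\\
&u\in H^2(0,T;V^*)\cap C^1([0,T];H)\cap C^0([0,T];V),\qquad\bs\in C^0([0,T];H^3),\label{regu}\\
&\chi\in H^1(0,T;H)\cap L^2(0,T;W_0),\qquad\xi\in L^2(Q),\qquad\xi\in\beta(\chi)\text{ a.e. in }Q,\label{regchi}
\end{align}
and the following equations hold a.e. in $Q$ or, when they contain a test function, a.e. in $(0,T)$:
\begin{align}
&w=\phi(\theta,\chi),\label{defw}\\
&\langle\dt w,v\rangle+\iO\nabla\theta\cdot\nabla v=\iO\bigl(\alpha(\theta)\dt G(\chi)+R+|\dt\chi|^2\bigr)v\quad\forall v\in W^{1,q'}(\Omega),\label{heat}\\
&\bs=\kappa\nabla u-\gamma(\chi)\ee,\qquad\langle\dt^2u,v\rangle+\iO\bs\cdot\nabla v=\iO B_\Omega v+\int_\Gamma b_\Gamma v\quad\forall v\in V,\label{wave}\\
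&\dt\chi-\Delta\chi+\theta_c\bigl(\xi+\pi(\chi)\bigr)+\alpha(\theta)G'(\chi)-\gamma'(\chi)\,\bs\cdot\ee=0,\label{phase}
\end{align}
together with
\begin{equation}\label{cauchy}
w(0)=w_0,\qquad u(0)=u_0,\qquad\dt u(0)=u_0',\qquad\chi(0)=\chi_0.
\end{equation}
\end{definition}

In \eqref{regu} and below, $H^3$ stands for $H\times H\times H$. As $q'>3$, we have $W^{1,q'}(\Omega)\subset V\cap L^\infty(\Omega)$, so \eqref{heat} makes sense. The first condition in \eqref{cauchy} is understood in $W^{1,q'}(\Omega)^*$.

\begin{theorem}[Bonetti, Colli, Fabrizio, Gilardi]\label{Main}
Under assumptions \eqref{Halpha}--\eqref{Hdata} there is a solution in the sense of Definition~\ref{Def}. For every $q\in[1,5/4)$ it satisfies \eqref{regw} and
\begin{align}
&\ln\theta\in L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V),\label{regln}\\
&w,\theta\in L^\infty(0,T;L^1(\Omega))\cap L^{4q/3}(Q).\label{regmore}
\end{align}
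\end{theorem}

From now on $c$ denotes constants that depend only on $\Omega$, $T$, the constitutive functions and constants, and the data. Any further dependence is shown by a subscript, as in $c_q$.

We eliminate $\theta$ first. Extend $\alpha$ and $\eta$ by zero to $(-\infty,0)$. By \eqref{Halpha} and $\eta'(r)=-r\alpha''(r)$, both functions are bounded and Lipschitz on $\erre$, and $\eta$ is $C^1$. Thus $\phi\in C^1(\erre^2)$, $\phi(0,s)=0$ and, by \eqref{Hpar},
\[
\lambda_0\le\partial_r\phi\le1/\lambda\qquad\text{for some }\lambda>0.
\]
In particular, $w_0\in H$ and $w_0\ge\lambda_0\theta_0$. The inverse $y\mapsto\Theta(y,s)$ of $\phi(\cdot,s)$ defines a function $\Theta\in C^1(\erre^2)$. We introduce the continuous functions of $(y,s)$
\[
a:=\partial_y\Theta,\qquad b:=\partial_s\Theta=-a\,\eta(\Theta)G'(s),\qquad p:=\alpha(\Theta)G'(s).
\]
Since $|\alpha(r)|+|\eta(r)|\le c\min\{r^+,1\}$, they satisfy
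\begin{equation}\label{struct}
\Theta(0,s)=0,\qquad\lambda\le a\le1/\lambda_0,\qquad|b(y,s)|+|p(y,s)|\le c\min\{y^+,1\}.
\end{equation}
With $\theta=\Theta(w,\chi)$, equations \eqref{heat} and \eqref{phase} take the form
\begin{align*}
&\dt w-\operatorname{div}\bigl(a(w,\chi)\nabla w+b(w,\chi)\nabla\chi\bigr)=p(w,\chi)\dt\chi+R+|\dt\chi|^2,\\
&\dt\chi-\Delta\chi+\theta_c\xi=K(w,\chi,\bs):=\gamma'(\chi)\,\bs\cdot\ee-p(w,\chi)-\theta_c\pi(\chi).
\end{align*}

For an integer $n\ge1$, define the delay operator
\[
(D_nz)(t):=z(t-T/n)\quad\text{if }t>T/n,\qquad(D_nz)(t):=0\quad\text{otherwise}.
\]
The \emph{approximating problem} asks for $w_n\in H^1(0,T;V^*)\cap L^2(0,T;V)$ and for $u_n,\bs_n,\chi_n,\xi_n$ as in \eqref{regu}--\eqref{regchi}, which satisfy \eqref{wave}, \eqref{cauchy} and
\begin{align}
&\dt\chi_n-\Delta\chi_n+\theta_c\xi_n=h_n,\label{phasen}\\
&\langle\dt w_n,v\rangle+\iO(a_n\nabla w_n+\jj_n)\cdot\nabla v=\iO f_nv\qquad\forall v\in V,\label{heatn}
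\end{align}
where
\begin{align}
&a_n:=a(\bar w_n,\chi_n),\quad\jj_n:=b(\bar w_n,\chi_n)\nabla\chi_n,\quad f_n:=p(\bar w_n,\chi_n)\dt\chi_n+R+\min\{|\dt\chi_n|^2,n\},\label{coefn}\\
&h_n:=D_nk_n,\qquad k_n:=K(w_n,\chi_n,\bs_n),\qquad\bar w_n:=D_nw_n.\label{delayn}
\end{align}

We shall use the following standard facts.
\begin{itemize}
\item[(F1)] Let $m_n$ be bounded in $L^\infty(Q)$ and converge a.e. to $m$. If $z_n\to z$ strongly in $L^r(Q)$ with $1\le r<\infty$, or weakly with $1<r<\infty$, then $m_nz_n\to mz$ in the same sense.
\item[(F2)] On $L^1(Q_t)$ and $L^2(Q_t)$, the operators $D_n$ have norm at most $1$ and converge strongly to the identity. So do their adjoints on $L^2(Q_t)$. Hence, if $z_n\to z$ strongly in $L^1(Q)$ or weakly in $L^2(Q)$, then $D_nz_n\to z$ in the same sense.
\item[(F3)] The space $L^\infty(0,T;H)\cap L^2(0,T;V)$ embeds continuously in $L^{10/3}(Q)$. Moreover, $\|v\|_V\le c(\|\nabla v\|_H+\|v\|_{L^1(\Omega)})$ whenever the right-hand side is finite.
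\item[(F4)] Let $X\subset Y\subset Z$ be Banach spaces, the first embedding being compact, and let $1\le r<\infty$. A bounded set of $L^r(0,T;X)$ whose time derivatives are bounded in $L^1(0,T;Z)$ is relatively compact in $L^r(0,T;Y)$ \cite[Sect.~8, Cor.~4]{Simon}.
\end{itemize}

\section{The approximating problem}\label{S3}

\begin{theorem}\label{Approx}
The approximating problem has a solution for every $n\ge1$.
\end{theorem}

We need three classical results, one for each equation. The first involves the proper, convex and lower semicontinuous functional $E:H\to[0,+\infty]$ given by
\[
E(v):=\iO\Bigl(\frac12|\nabla v|^2+\theta_cF_1(v)\Bigr)\quad\text{if }v\in V,\qquad E(v):=+\infty\quad\text{otherwise}.
\]

\begin{proposition}\label{Pphase}
For every $h\in L^2(Q)$ there is a unique pair $(\chi,\xi)$ satisfying \eqref{regchi} and
\begin{equation}\label{flow}
\dt\chi-\Delta\chi+\theta_c\xi=h,\qquad\chi(0)=\chi_0.
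\end{equation}
For every $t\in[0,T]$,
\begin{align}
&\int_{Q_t}(\dt\chi-h)\,\dt\chi=E(\chi_0)-E(\chi(t)),\label{energy}\\
&\nQt{\dt\chi}+\|\chi(t)\|_V\le c\bigl(1+\nQt h\bigr).\label{boundchi}
\end{align}
\end{proposition}

\begin{proof}
By Jensen's inequality, the resolvents of the Neumann Laplacian do not increase $\iO F_1$. Therefore \cite[Prop.~2.17]{Brezis} gives $\partial E=-\Delta+\theta_c\beta$, with domain contained in $W_0$, and $\|\Delta v\|_H\le\|z\|_H$ for $z\in\partial E(v)$. Since $E(\chi_0)<\infty$, the problem $\dt\chi+\partial E(\chi)\ni h$, $\chi(0)=\chi_0$, has a unique solution in $H^1(0,T;H)$, and \eqref{energy} holds \cite[Thm.~3.6 and Lemme~3.3]{Brezis}. The bound for the Laplacian yields \eqref{regchi}. Finally, \eqref{boundchi} follows from \eqref{energy} and Young's inequality.
\end{proof}

\begin{proposition}\label{Pwave}
For every $\chi\in H^1(0,T;H)$ with $\chi(0)=\chi_0$ there is a unique pair $(u,\bs)$ satisfying \eqref{regu}, \eqref{wave}, $u(0)=u_0$ and $\dt u(0)=u_0'$. Moreover,
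\begin{equation}\label{volterra}
\bs=\bs_*+L\bigl(\gamma'(\chi)\dt\chi\bigr),\qquad\|(Lg)(t)\|_H\le c\nQt g\quad\text{for all }g\in L^2(Q),\ t\in[0,T],
\end{equation}
where $\bs_*\in C^0([0,T];H^3)$ and the linear operator $L:L^2(Q)\to C^0([0,T];H^3)$ do not depend on $\chi$.
\end{proposition}

\begin{proof}
For $g\in L^2(Q)$, put $\hat g(t):=\gamma(\chi_0)+\int_0^tg$ and consider \eqref{wave} with $\hat g$ in place of $\gamma(\chi)$. The case of interest is $g=\gamma'(\chi)\dt\chi$. Define $A:V\to V^*$ by $\langle Ay,v\rangle:=\kappa\iO\nabla y\cdot\nabla v$, and define $z\in H^1(0,T;V)$ by
\[
\langle z+Az,v\rangle=\int_\Gamma b_\Gamma v+\iO\hat g\,\ee\cdot\nabla v\qquad\forall v\in V.
\]
For the unknowns $y_1:=u-z$ and $y_2:=\dt u$, the equation reads
\[
\dt y_1-y_2=-\dt z,\qquad\dt y_2+Ay_1=z+B_\Omega.
\]
The homogeneous system generates the wave group on $V\times H$, and the right-hand side belongs to $L^2(0,T;V\times H)$. Duhamel's formula gives a unique solution in $C^0([0,T];V\times H)$, whence \eqref{regu}.

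The stress $\kappa\nabla(y_1+z)-\hat g\,\ee$ is an affine function of $g$. Its linear part $L$ is obtained by replacing $u_0$, $u_0'$, $B_\Omega$, $b_\Gamma$ and $\gamma(\chi_0)$ with zero. Then $z(0)=0$ and $\|\dt z(s)\|_V\le c\|g(s)\|_H$, so Duhamel's formula gives the bound in \eqref{volterra}.
\end{proof}

\begin{proposition}\label{Pheat}
Let $m\in L^\infty(Q)$ with $m\ge\lambda$, $\jj\in L^2(Q)^3$ and $f\in L^2(Q)$. There is a unique $w\in H^1(0,T;V^*)\cap L^2(0,T;V)$ such that $w(0)=w_0$ and
\[
\langle\dt w,v\rangle+\iO(m\nabla w+\jj)\cdot\nabla v=\iO fv\qquad\forall v\in V.
\]
If $\psi:\erre\to\erre$ is nondecreasing, Lipschitz and piecewise $C^1$, and $\Psi'=\psi$, then for every $t\in[0,T]$
\begin{equation}\label{key}
\iO\Psi(w(t))+\frac\lambda2\int_{Q_t}\psi'(w)|\nabla w|^2\le\iO\Psi(w_0)+\int_{Q_t}\Bigl(\frac{\psi'(w)}{2\lambda}|\jj|^2+f\psi(w)\Bigr).
\end{equation}
\end{proposition}

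\begin{proof}
The first assertion is the theorem of J.-L.~Lions on linear parabolic equations \cite[Ch.~3]{LM}. For \eqref{key}, take $v=\psi(w)$. The chain rule
\[
\int_0^t\langle\dt w,\psi(w)\rangle=\iO\Psi(w(t))-\iO\Psi(w(0))
\]
is clear for $w\in C^1([0,T];V)$ and extends by density. It remains to use $(m\nabla w+\jj)\cdot\nabla w\ge\frac\lambda2|\nabla w|^2-\frac1{2\lambda}|\jj|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Approx}]
Let $X=(h,\bar w)\in L^2(Q)^2$. Determine $(\chi,\xi)$ by Proposition~\ref{Pphase}, then $(u,\bs)$ by Proposition~\ref{Pwave}, and then $w$ by Proposition~\ref{Pheat}, with coefficients built from $\bar w$ and $\chi$ as in \eqref{coefn}. Put
\[
S(X):=\bigl(K(w,\chi,\bs),w\bigr)\in L^2(Q)^2.
\]
We have to solve $X=D_nS(X)$.

Uniqueness in the three propositions holds on every interval $(0,t)$. Hence the restriction of $S(X)$ to $(0,t)$ depends only on that of $X$. Let $X_0:=0$ and $X_{i+1}:=D_nS(X_i)$. By induction, $X_{i+1}=X_i$ on $(0,iT/n)$. Thus $X_n=D_nS(X_n)$ on $(0,T)$.
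\end{proof}

\section{The existence result}\label{S4}

Before proving Theorem~\ref{Main}, we describe how the gradient flow \eqref{flow} responds to weakly convergent forcing terms.

\begin{lemma}\label{Lem}
Let $h_n\to h$ weakly in $L^2(Q)$, and let $\chi_n$ and $\chi$ be the corresponding solutions of \eqref{flow}. Then $\chi_n\to\chi$ strongly in $L^2(0,T;V)$ and weakly in $H^1(0,T;H)$. Moreover, for every $t\in[0,T]$,
\begin{equation}\label{defect}
\limsup_{n\to\infty}\nQt{\dt\chi_n-\dt\chi}\le\limsup_{n\to\infty}\nQt{h_n-h}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{boundchi} and (F4), the sequence $\chi_n$ is bounded in $H^1(0,T;H)\cap L^\infty(0,T;V)$ and relatively compact in $L^2(Q)$. Test the difference of the equations by $\chi_n-\chi$. Since $\beta$ is monotone,
\[
\frac12\|\chi_n(t)-\chi(t)\|_H^2+\int_{Q_t}|\nabla(\chi_n-\chi)|^2\le\int_{Q_t}(h_n-h)(\chi_n-\chi).
\]
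The right-hand side tends to zero, because weak convergence is uniform on compact sets of test functions. This proves the first assertion. It also shows that $\chi_n(t)\to\chi(t)$ in $H$ for every $t$.

Let $\rho_n:=\dt\chi_n-\dt\chi$. Young's inequality, the weak convergence of $\dt\chi_n$ and $h_n$, and \eqref{energy} give
\begin{align*}
\frac12\nQt{\rho_n}^2-\frac12\nQt{h_n-h}^2
&\le\int_{Q_t}\bigl((\dt\chi_n-h_n)-(\dt\chi-h)\bigr)\rho_n\\
&=\int_{Q_t}(\dt\chi_n-h_n)\dt\chi_n-\int_{Q_t}(\dt\chi-h)\dt\chi+o(1)\\
&=E(\chi(t))-E(\chi_n(t))+o(1).
\end{align*}
Now \eqref{defect} follows from the lower semicontinuity of $E$.
\end{proof}

For each $n$, we fix a solution of the approximating problem.

\step{First a priori estimate}
Recall that $\gamma'$ and $p$ are bounded and that $\pi$ is Lipschitz. By \eqref{volterra}, \eqref{boundchi} and (F2), for a.e.\ $t$,
\[
\|k_n(t)\|_H\le c\bigl(1+\|\chi_n(t)\|_H+\|\bs_n(t)\|_H\bigr)\le c\bigl(1+\nQt{h_n}\bigr)\le c\bigl(1+\nQt{k_n}\bigr).
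\]
After squaring, the Gronwall lemma shows that $k_n$ is bounded in $L^2(Q)$. Hence
\begin{equation}\label{est1}
\|h_n\|_{L^2(Q)}+\|\chi_n\|_{H^1(0,T;H)\cap L^\infty(0,T;V)}+\|\bs_n\|_{C^0([0,T];H)}\le c.
\end{equation}
By \eqref{struct} and \eqref{coefn}, it follows that
\begin{equation}\label{est1b}
\|\jj_n\|_{L^2(Q)}+\|f_n\|_{L^1(Q)}\le c.
\end{equation}

\step{Second a priori estimate}
Let $\delta\in(0,1)$. Apply \eqref{key} to $w_n$ with
\[
\psi(r):=\delta\int_0^r(1+|s|)^{-1-\delta}\,ds,\qquad\Psi(r):=\int_0^r\psi(s)\,ds.
\]
We have $|\psi|\le1$, $0\le\psi'\le1$ and $|r|/2-c_\delta\le\Psi(r)\le|r|$. Therefore \eqref{est1b} gives
\begin{equation}\label{est2}
\|w_n\|_{L^\infty(0,T;L^1(\Omega))}+\int_Q\frac{|\nabla w_n|^2}{(1+|w_n|)^{1+\delta}}\le c_\delta.
\end{equation}
In particular, $(1+|w_n|)^{(1-\delta)/2}$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$, and (F3) yields
\[
\int_Q(1+|w_n|)^{5(1-\delta)/3}\le c_\delta.
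\]
Now let $q\in(1,5/4)$. By Young's inequality,
\[
|\nabla w_n|^q\le\frac{|\nabla w_n|^2}{(1+|w_n|)^{1+\delta}}+(1+|w_n|)^{(1+\delta)q/(2-q)}.
\]
Both $q/(2-q)$ and $4q/3$ are smaller than $5/3$. So we can choose $\delta$ such that $(1+\delta)q/(2-q)$ and $4q/3$ are at most $5(1-\delta)/3$. We obtain
\begin{equation}\label{est2b}
\|w_n\|_{L^q(0,T;W^{1,q}(\Omega))}+\|w_n\|_{L^{4q/3}(Q)}\le c_q.
\end{equation}

\step{Consequence}
Equation \eqref{heatn}, together with \eqref{est1b} and \eqref{est2b}, bounds $\dt w_n$ in $L^1(0,T;W^{1,q'}(\Omega)^*)$. We apply (F4) to the spaces $W^{1,q}(\Omega)\subset L^1(\Omega)\subset W^{1,q'}(\Omega)^*$ and conclude that $w_n$ is relatively compact in $L^1(Q)$.

\step{Convergence and the mechanical equations}
Along a subsequence, $h_n\to h$ weakly in $L^2(Q)$ and $w_n\to w$ strongly in $L^1(Q)$. By (F2), $\bar w_n\to w$ in $L^1(Q)$ as well. By \eqref{est2} and \eqref{est2b}, $w\in L^\infty(0,T;L^1(\Omega))$ and
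\begin{equation}\label{convw}
w_n\to w\quad\text{weakly in }L^q(0,T;W^{1,q}(\Omega))\cap L^{4q/3}(Q)\quad\text{for every }q\in(1,5/4).
\end{equation}

We \emph{define} $(\chi,\xi)$ as the solution of \eqref{flow} with forcing term $h$, and $(u,\bs)$ as the pair associated with $\chi$ by Proposition~\ref{Pwave}. Then \eqref{regu}, \eqref{regchi}, \eqref{wave} and the initial conditions for $u$ and $\chi$ hold by construction. Lemma~\ref{Lem} gives
\begin{equation}\label{convchi}
\chi_n\to\chi\quad\text{strongly in }L^2(0,T;V)\text{ and weakly in }H^1(0,T;H).
\end{equation}
Passing to a further subsequence, we may assume that $w_n$, $\bar w_n$ and $\chi_n$ converge a.e.\ in $Q$, and that $w_n(t)\to w(t)$ in $L^1(\Omega)$ for a.e.\ $t$.

By (F1), $\gamma'(\chi_n)\dt\chi_n\to\gamma'(\chi)\dt\chi$ weakly in $L^2(Q)$. Hence $\bs_n\to\bs$ weakly in $L^2(Q)^3$, by \eqref{volterra}. Next,
\begin{equation}\label{split}
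k_n-K(w,\chi,\bs)=\gamma'(\chi_n)(\bs_n-\bs)\cdot\ee+r_n,\qquad r_n:=K(w_n,\chi_n,\bs)-K(w,\chi,\bs).
\end{equation}
Here $r_n\to0$ strongly in $L^2(Q)$, by dominated convergence and the Lipschitz continuity of $\pi$. So $k_n\to K(w,\chi,\bs)$ weakly in $L^2(Q)$, and (F2) shows that
\begin{equation}\label{identh}
h=K(w,\chi,\bs).
\end{equation}

\step{Strong convergence of $\dt\chi_n$}
Consider the bounded nondecreasing function
\[
d(t):=\limsup_{n\to\infty}\nQt{\dt\chi_n-\dt\chi}^2.
\]
By \eqref{volterra},
\[
\bs_n-\bs=L\Bigl(\gamma'(\chi_n)(\dt\chi_n-\dt\chi)+\bigl(\gamma'(\chi_n)-\gamma'(\chi)\bigr)\dt\chi\Bigr).
\]
The second term in the argument of $L$ tends to zero strongly in $L^2(Q)$. Therefore
\[
\limsup_{n\to\infty}\|\bs_n(s)-\bs(s)\|_H^2\le c\,d(s)\qquad\text{for every }s\in[0,T].
\]
On the other hand, $h_n-h=D_n(k_n-h)+(D_nh-h)$. Thus (F2), \eqref{split} and \eqref{identh} give
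\[
\nQt{h_n-h}\le c\nQt{\bs_n-\bs}+o(1).
\]
We insert this in \eqref{defect} and use Fatou's lemma for the upper limit, which applies because of \eqref{est1}:
\[
d(t)\le c\limsup_{n\to\infty}\int_0^t\|\bs_n(s)-\bs(s)\|_H^2\,ds\le c\int_0^td(s)\,ds.
\]
By the Gronwall lemma $d=0$. That is, $\dt\chi_n\to\dt\chi$ strongly in $L^2(Q)$.

\step{The heat equation}
We now have $|\dt\chi_n|^2\to|\dt\chi|^2$ in $L^1(Q)$. The truncation in \eqref{coefn} does not change the limit, since $|\min\{x,n\}-y|\le|x-y|+(y-n)^+$. By (F1), \eqref{convw} and \eqref{convchi},
\begin{align}
f_n&\to f:=p(w,\chi)\dt\chi+R+|\dt\chi|^2&&\text{strongly in }L^1(Q),\label{convf}\\
\jj_n&\to\jj:=b(w,\chi)\nabla\chi&&\text{strongly in }L^2(Q)^3,\label{convj}\\
a_n\nabla w_n&\to a(w,\chi)\nabla w&&\text{weakly in }L^q(Q)^3,\quad 1<q<5/4.\notag
\end{align}
Set $\theta:=\Theta(w,\chi)$, so that \eqref{defw} holds. By \eqref{struct} and the chain rule,
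\begin{equation}\label{gradtheta}
|\theta|\le|w|/\lambda_0,\qquad\nabla\theta=a(w,\chi)\nabla w+\jj.
\end{equation}
Hence $w$ and $\theta$ belong to the spaces in \eqref{regw} and \eqref{regmore} for every $q\in[1,5/4)$.

Let $q\in(1,5/4)$. We integrate \eqref{heatn} in time and let $n\to\infty$. For a.e.\ $t$ and every $v\in W^{1,q'}(\Omega)$, we obtain
\[
\iO w(t)v=\iO w_0v+\int_{Q_t}\bigl(fv-\nabla\theta\cdot\nabla v\bigr).
\]
The functional $v\mapsto\iO(fv-\nabla\theta\cdot\nabla v)$ belongs to $L^1(0,T;W^{1,q'}(\Omega)^*)$. So $w$ is absolutely continuous with values in $W^{1,q'}(\Omega)^*$, has this functional as its derivative, and satisfies $w(0)=w_0$. Since $p(w,\chi)=\alpha(\theta)G'(\chi)$, we have proved \eqref{regwt} and \eqref{heat}. For the same reason, \eqref{flow} and \eqref{identh} give \eqref{phase}.

\step{Positivity and end of the proof}
It remains to prove that $\theta>0$ and that \eqref{regln} holds. The first property also makes our extension of $\alpha$ and $\eta$ irrelevant. Fix $\eps\in(0,1)$, let $\ell_\eps(r):=\ln(r^++\eps)$, and apply \eqref{key} to $w_n$ with
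\[
\psi(r):=-\frac1{r^++\eps},\qquad\Psi(r):=\frac{r^-}\eps-\ell_\eps(r).
\]
We have $\psi'=(\ell_\eps')^2\le\psi^2$, $|\ell_\eps(r)|\le2r^+-\ell_\eps(r)$ and $\Psi(w_0)\le-\ln(\lambda_0\theta_0)$. Using \eqref{Hdata} and the $L^1$ bound in \eqref{est2} with $\delta=1/2$, we find for every $t$
\[
\iO\Bigl(\frac{w_n^-(t)}\eps+|\ell_\eps(w_n(t))|\Bigr)+\frac\lambda2\int_{Q_t}|\nabla\ell_\eps(w_n)|^2\le c+\int_Q\Bigl(\frac{|\jj_n|^2}{2\lambda(w_n^++\eps)^2}+\frac{f_n^-}{w_n^++\eps}\Bigr).
\]
By \eqref{convf}, \eqref{convj} and (F1), the last integral converges as $n\to\infty$ to the same expression written with $\jj$, $f$ and $w$. In the limit the delay has disappeared, so \eqref{struct} and $R\ge0$ give
\[
|\jj|\le c\,w^+|\nabla\chi|,\qquad f^-\le c\,w^+|\dt\chi|.
\]
The limit integral is therefore at most $c\int_Q(|\nabla\chi|^2+|\dt\chi|)$, whatever $\eps$ is.

On the left-hand side, $\ell_\eps$ is Lipschitz. Hence the first integral converges for a.e.\ $t$, and $\ell_\eps(w_n)\to\ell_\eps(w)$ in $L^1(Q)$. For the second integral we take $t=T$ and use weak lower semicontinuity. We conclude that
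\begin{equation}\label{est3}
\frac1\eps\|w^-\|_{L^\infty(0,T;L^1(\Omega))}+\|\ell_\eps(w)\|_{L^\infty(0,T;L^1(\Omega))}+\|\nabla\ell_\eps(w)\|_{L^2(Q)}\le c,
\end{equation}
with $c$ independent of $\eps$.

The first term in \eqref{est3} forces $w\ge0$. Then \eqref{struct} gives $\lambda w\le\theta\le w/\lambda_0$ and, with \eqref{gradtheta},
\[
|\ln(\theta+\eps)|\le|\ell_\eps(w)|+c,\qquad|\nabla\ln(\theta+\eps)|\le c\,\frac{|\nabla w|+w|\nabla\chi|}{w+\eps}\le c\bigl(|\nabla\ell_\eps(w)|+|\nabla\chi|\bigr).
\]
By \eqref{est3} and (F3), $\ln(\theta+\eps)$ is bounded in $L^\infty(0,T;L^1(\Omega))\cap L^2(0,T;V)$, uniformly in $\eps$. Let $\eps\searrow0$. Fatou's lemma gives $\ln\theta\in L^\infty(0,T;L^1(\Omega))$, and in particular $\theta>0$ a.e.\ in $Q$. By monotone convergence, $\ln(\theta+\eps)\to\ln\theta$ in $L^1(Q)$, so $\ln\theta\in L^2(0,T;V)$ as well. This proves Theorem~\ref{Main}.\hfill$\square$

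\begin{remark}
The proof uses neither the sign of $\alpha$ nor the Lipschitz continuity of $G'$. It also covers $R\in L^1(Q)$ and $\theta_0\in L^1(\Omega)$, provided that $R\ge0$ and $\ln\theta_0\in L^1(\Omega)$. In that case one replaces the last two terms of $f_n$ by $\min\{R+|\dt\chi_n|^2,n\}$ and takes $w_n(0)=\min\{w_0,n\}$. These data enter the estimates only through the $L^1$ norms of $R$, $w_0$ and $\ln w_0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ambrosetti}
A. Ambrosetti, Un teorema di esistenza per le equazioni differenziali negli spazi di Banach, {\it Rend. Sem. Mat. Univ. Padova} {\bf 39} (1967) 349--361.

\bibitem{BFG}
V. Berti, M. Fabrizio, D. Grandi, Phase transitions in shape memory alloys: a non-isothermal Ginzburg--Landau model, {\it Phys. D} {\bf 239} (2010) 95--102.

\bibitem{BDGO}
L. Boccardo, A. Dall'Aglio, T. Gallou\"et, L. Orsina, Nonlinear parabolic equations with measure data, {\it J. Funct. Anal.} {\bf 147} (1997) 237--258.

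\bibitem{BG}
L. Boccardo, T. Gallou\"et, Non-linear elliptic and parabolic equations involving measure data, {\it J. Funct. Anal.} {\bf 87} (1989) 149--169.

\bibitem{BCFG}
E. Bonetti, P. Colli, M. Fabrizio, G. Gilardi, Existence of solutions for a mathematical model related to solid-solid phase transitions in shape memory alloys, {\it Arch. Ration. Mech. Anal.} {\bf 219} (2016) 203--254; arXiv:1307.1572.

\bibitem{BCL}
E. Bonetti, P. Colli, Ph. Lauren\c cot, Global existence for a hydrogen storage model with full energy balance, {\it Nonlinear Anal.} {\bf 75} (2012) 3558--3573.

\bibitem{Brezis}
H. Brezis, ``Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{CGPS}
P. Colli, G. Gilardi, P. Podio-Guidugli, J. Sprekels, Well-posedness and long-time behavior for a nonstandard viscous Cahn--Hilliard system, {\it SIAM J. Appl. Math.} {\bf 71} (2011) 1849--1870; arXiv:1103.4585.

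\bibitem{DFG}
F. Daghia, M. Fabrizio, D. Grandi, A non isothermal Ginzburg--Landau model for phase transitions in shape memory alloys, {\it Meccanica} {\bf 45} (2010) 797--807.

\bibitem{LM}
J.-L. Lions, E. Magenes, ``Non-homogeneous boundary value problems and applications'', Vol.~I, Springer, Berlin, 1972.

\bibitem{RT}
T. Roub\'\i\v cek, G. Tomassetti, Thermomechanics of hydrogen storage in metallic hydrides: modeling and analysis, {\it Discrete Contin. Dyn. Syst. Ser. B} {\bf 19} (2014) 2313--2333; arXiv:1309.3227.

\bibitem{Simon}
J. Simon, Compact sets in the space $L^p(0,T;B)$, {\it Ann. Mat. Pura Appl.~(4)} {\bf 146} (1987) 65--96.

\bibitem{Tonelli}
L. Tonelli, Sulle equazioni funzionali del tipo di Volterra, {\it Bull. Calcutta Math. Soc.} {\bf 20} (1928) 31--48.

\end{thebibliography}

\end{document}
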